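# Viscosity convexity and horizontal convexity on Carnot groups without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We determine the Carnot groups on which h-convexity and v-convexity coincide for arbitrary real valued functions. They are the groups in which every layer $V_{k+2}$ is spanned by the brackets $[X,[X,W]]$ with $X\in V_1$, $W\in V_k$. All groups of step at most four have this property. Every group without it, such as the free group of rank four and step five, carries a non-measurable function that is affine on each horizontal line.*

## §1. Introduction

Two notions of convexity are used in the study of fully nonlinear subelliptic equations. Horizontal convexity (h-convexity), due to Danielli-Garofalo-Nhieu [DGN] and Lu-Manfredi-Stroffolini [LMS], is convexity along horizontal lines. Viscosity convexity (v-convexity), due to [LMS], is nonnegativity of the horizontal hessian in the viscosity sense. On Heisenberg groups, Balogh-Rickly [BR] showed that the two notions agree with no assumption on the function.

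On a general Carnot group, Wang [W] proved that an upper semicontinuous v-convex function is h-convex if it is locally bounded from below. Magnani [M] and Juutinen-Lu-Manfredi-Stroffolini [JLMS] proved the equivalence of the two notions for all upper semicontinuous functions. Bardi-Dragoni [BD] extended this to general vector fields.

The remaining hypothesis is semicontinuity, which is not part of the definition of h-convexity. The closest result to ours is that of Rickly [R]: an h-convex function is locally Lipschitz, hence v-convex, if the group has step at most two or if the function is measurable. Whether measurability can be dropped in higher step is recorded as an open question by Calogero-Pini [CP, §3]. Le Donne-Morbidelli-Rigot [LMR, §2] point out that beyond step two it is not even clear whether functions that are affine on horizontal lines are locally integrable. We answer these questions for every Carnot group.

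We first fix the notation. Let $\mathbf G$ be a Carnot group of step $r$ and rank $m=\dim V_1$, with Lie algebra $\mathfrak g=V_1\oplus\cdots\oplus V_r$. Thus $[V_1,V_k]=V_{k+1}$, where $V_k=0$ for $k>r$. We write $e^\xi$ for the exponential of $\xi\in\mathfrak g$, and we use the exponential map to transfer linear maps and coordinates from Lie algebras to groups. The dilation $\delta_t$ acts on $V_k$ as multiplication by $t^k$.

An inner product on $V_1$ defines the Carnot-Carathéodory distance $d$, with open balls $B(x,\rho)$. We denote by $\|x\|$ the distance of $x$ from the identity, and put $B_\rho=\{\|x\|<\rho\}$. By Folland-Stein [FS, Lemma 1.40], there are constants $N$ and $c$ such that every $x\in\mathbf G$ can be written as
$$x=e^{Y_1}\cdots e^{Y_N},\qquad Y_i\in V_1,\quad |Y_i|\le c\|x\|. \tag{1.1}$$

**Definition 1.1.** Let $\Omega\subset\mathbf G$ be open. A function $u:\Omega\to\mathbb R$ is *h-convex* if, for all $x\in\mathbf G$ and $X\in V_1$, the function $t\mapsto u(xe^{tX})$ is convex on every interval on which $xe^{tX}\in\Omega$. It is *h-affine* if both $u$ and $-u$ are h-convex.

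**Definition 1.2.** A function $u:\Omega\to\mathbb R$ is *v-convex* if it is upper semicontinuous and $X^2\phi(x)\ge0$ whenever $X\in V_1$ and the $C^2$ function $\phi$ touches $u$ from above near $x\in\Omega$.

The condition that decides the problem is
$$V_{k+2}=\operatorname{span}\{[X,[X,W]]:\ X\in V_1,\ W\in V_k\}\qquad\text{for all }k\ge1. \tag{1.2}$$

**Theorem A.** *For a Carnot group $\mathbf G$, the following statements are equivalent.*

*(a) The Lie algebra of $\mathbf G$ satisfies (1.2).*

*(b) For every open $\Omega\subset\mathbf G$, an arbitrary function $u:\Omega\to\mathbb R$ is h-convex if and only if it is v-convex.*

*(c) Every h-convex function on every open subset of $\mathbf G$ is locally Lipschitz with respect to $d$.*

*(d) Every h-affine function on $\mathbf G$ is Lebesgue measurable.*

*If (1.2) fails, there is a non-measurable h-affine function on $\mathbf G$ that is unbounded from above and from below on every nonempty open set.*

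The next theorem gives the exact range of ranks and steps in which (1.2) is automatic.

**Theorem B.** *Put $r_2=7$, $r_3=5$, and $r_m=4$ for $m\ge4$. Every Carnot group of rank $m$ and step $r\le r_m$ satisfies (1.2). The free Carnot group of rank $m$ and any step $r>r_m$ does not.*

In particular, h-convexity and v-convexity coincide on all Carnot groups of step at most four, and four cannot be replaced by five.

**Remark 1.3.** The implication from v-convexity to h-convexity holds on every Carnot group and is known from the works above. We include a short proof in §5. What is new is the converse under (1.2), and its failure otherwise. A lower bound as in [W] does not restore the converse: the square of the function in Theorem A is nonnegative and h-convex, but not v-convex. Condition (1.2) also holds in any step if $[V_2,V_k]=0$ for all $k\ge3$, for example on metabelian groups (see §5).

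The proof has two main ingredients. The first is a maximum principle on finite subsets of lattices. It shows that on a group with rational structure constants, every h-convex function is continuous on the set of rational points. The principle is in the spirit of Tartar's configurations for separately convex functions [T], in which each point lies between two others and the dependence is circular. The second ingredient is to regard $\mathfrak g$ as a Lie algebra over $\mathbb Q$, so that all points become rational. An h-convex function then extends to the group of $\mathbb R\otimes_{\mathbb Q}\mathfrak g$, and (1.2) forces the extension to descend to $\mathbf G$.

The counterexample comes from a derivation of the field $\mathbb R$. Cocycles built from field derivations were used in a similar way by Smith-Völklein [SV], for projective embeddings of flag geometries.

As a consequence we remove the continuity assumption from the approximation result [W, Corollary B], and we settle the question in [LMR] for Carnot groups.

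**Corollary C.** *Each of the following statements is also equivalent to (1.2).*

*(e) Every h-convex function on an open set $\Omega\subset\mathbf G$ is, on each open $\Omega'\subset\subset\Omega$, a uniform limit of smooth h-convex functions.*

*(f) Every h-affine function on $\mathbf G$ is a polynomial in exponential coordinates.*

The paper is organized as follows. In §2 we treat the rational points. In §3 we prove continuity under (1.2), and in §4 we construct the counterexample. The proofs of the statements above are completed in §5.

## §2. The construction of a continuous extension from the rational points

Call a Carnot group $\mathbf F$ *rational* if its Lie algebra is equipped with a basis, adapted to the layers, whose structure constants are rational. The points with rational exponential coordinates form a dense subgroup $\mathbf F_{\mathbb Q}$. In this section $V_k$, $d$ and so on refer to $\mathbf F$, and (1.2) is not assumed.

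**Proposition 2.1.** *Let $U$ be an open subset of a rational Carnot group $\mathbf F$, and let $v:U\to\mathbb R$ be h-convex. Then there is a continuous h-convex function $\bar v:U\to\mathbb R$ with $\bar v=v$ on $U\cap\mathbf F_{\mathbb Q}$.*

Let $\Lambda\subset V_1$ be the $\mathbb Z$-span of a basis $X_1,\dots,X_m$ of rational vectors, and let $\Gamma$ be the group generated by $\{e^X:X\in\Lambda\}$. Put
$$\Gamma_k=\delta_{2^{-k}}\Gamma\quad(k\in\mathbb Z),\qquad D=\bigcup_k\Gamma_k,\qquad \Lambda'=\bigcup_k2^{-k}\Lambda .$$
The groups $\Gamma_k$ increase with $k$. The closure of $D$ is a group containing $e^X$ for all $X\in V_1$, so $D$ is dense in $\mathbf F$.

Complete $X_1,\dots,X_m$ by rational bases of the higher layers. Divide the basis of $V_k$ by $\nu^{k-1}$, where $\nu$ is a common denominator of the coefficients of the group law. In the new coordinates the group law is a polynomial map with integer coefficients. Hence $\mathbb Z^n$, $n=\dim\mathbf F$, is a discrete subgroup containing $\Gamma$. In particular, each $\Gamma_k$ meets every bounded set in finitely many points.

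For each $k$, the $k$-fold commutators of the elements $e^{2X_i}$ belong to $\delta_2\Gamma\cap\exp(V_k\oplus\cdots\oplus V_r)$, and their $V_k$-components span $V_k$. So $\delta_2\Gamma$ has finite index in $\mathbb Z^n$. Thus there is an integer $M\ge1$ with $\gamma^M\in\delta_2\Gamma$ for all $\gamma\in\mathbb Z^n$, that is,
$$M\mathbb Z^n\subset\delta_2\Gamma\subset\Gamma\subset\mathbb Z^n. \tag{2.1}$$
The set $M\mathbb Z^n$ is the kernel of reduction modulo $M$, so it is a normal subgroup of $\mathbb Z^n$ of finite index.

The first lemma is a binary expansion whose digits move only in prescribed directions.

**Lemma 2.2.** *Let $O\subset V_1$ be open and nonempty. There are a finite set $E\subset O\cap\Lambda'$ and a constant $L$ such that, for all integers $j\le k$, every $x\in\Gamma_k$ can be written as*
$$x=p\,e^{t_1Y_1}\cdots e^{t_\ell Y_\ell},\qquad p\in\Gamma_j,\quad Y_i\in E,\quad t_i>0,\quad t_iY_i\in2^{-k}\Lambda,\quad \sum_it_i\le L2^{-j}. \tag{2.2}$$

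**Proof.** For a large integer $a$, the set $2^aO$ contains a complete system $E'\subset\Lambda$ of representatives of $\Lambda/M\Lambda$. Put $E=2^{-a}E'$.

If $X,Y\in\Lambda$ are congruent modulo $M\Lambda$, then $e^X$ and $e^Y$ have the same image in the finite group $\Gamma/M\mathbb Z^n$. So the elements $e^Y$, $Y\in E'$, generate this group. As the group is finite, they also generate it as a semigroup. By (2.1), there is $L_0$ such that every element of $\Gamma$ is an element of $\delta_2\Gamma$ followed by at most $L_0$ factors $e^Y$, $Y\in E'$.

After a dilation, every element of $\Gamma_i$ is an element of $\Gamma_{i-1}$ followed by at most $L_0$ factors $e^{2^{a-i}Y}$, $Y\in E$. Applying this for $i=k,k-1,\dots,j+1$ gives (2.2) with $L=2^aL_0$. ∎

**Lemma 2.3.** *Under the assumptions of Proposition 2.1, each $q\in U$ has a neighborhood $C\subset U$ such that $v$ is bounded from above on $C\cap D$.*

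**Proof.** Let $N,c$ be the constants of (1.1) for $\mathbf F$. Choose $\epsilon>0$ with
$$B\big(q,(4+(N+1)c)\epsilon\big)\subset U. \tag{2.3}$$
Let $H=\{e^Y:Y\in V_1,\ |Y|\le c\epsilon\}$, choose $\epsilon=\epsilon_0>\epsilon_1>\cdots>\epsilon_N>0$, and define
$$C=\bigcup_{i=0}^N q\,B_{\epsilon_i}H^i .$$
This is an open neighborhood of $q$ contained in $B(q,(1+Nc)\epsilon)$. For $i\ge1$ we have $\overline B_{\epsilon_i}H^i\subset (B_{\epsilon_{i-1}}H^{i-1})H$. By (1.1), we also have $\overline B_{\epsilon_0}\subset H^N\subset B_{\epsilon_N}H^N$. Therefore $\overline C\subset CH$. Since $H=H^{-1}$, for every $z\in\overline C$ there is $Y\in V_1$ with $|Y|\le c\epsilon$ and $ze^Y\in C$.

By continuity, each $z\in\overline C$ has a radius $\eta_z\in(0,\epsilon)$ and a nonempty open set $O_z\subset\{Y\in V_1:|Y|<(c+1)\epsilon\}$ such that
$$ye^Y\in C\qquad\text{for all }y\in B(z,2\eta_z),\ Y\in O_z. \tag{2.4}$$
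Cover $\overline C$ by the balls $B(z,\eta_z)$ with $z$ in a finite set $Z$. Let $E_z,L_z$ be given by Lemma 2.2 for $O_z$. Fix $j$ so large that
$$E_z\subset2^{-j}\Lambda\quad\text{and}\quad L_z2^{-j}(c+1)\epsilon<\eta_z\qquad\text{for all }z\in Z.$$
The set $P=\Gamma_j\cap\bigcup_{z\in Z}B(z,2\eta_z)$ is a finite subset of $U$. We claim that $v\le\max_Pv$ on $\overline C\cap\Gamma_k$ for every $k\ge j$. Since $P$ does not depend on $k$, this proves the lemma.

The set $\overline C\cap\Gamma_k$ is finite, and we may assume it is nonempty. Let $v$ attain its maximum $\beta$ over this set at $x$. Choose $z\in Z$ with $x\in B(z,\eta_z)$, and write $x$ as in (2.2) with $Y_i\in E_z$. Put
$$x_0=p,\qquad x_i=x_{i-1}e^{t_iY_i},\qquad y_i=x_ie^{Y_i}.$$
The broken line through $x_0,\dots,x_\ell=x$ has length less than $\eta_z$, so it lies in $B(z,2\eta_z)$. Thus $p\in P$. By (2.4), $y_i\in C\cap\Gamma_k$, and hence $v(y_i)\le\beta$.

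By (2.3), the segment $\{x_ie^{sY_i}:-t_i\le s\le1\}$, which joins $x_{i-1}$ to $y_i$, lies in $U$. Convexity on this segment gives
$$v(x_i)\le\frac{v(x_{i-1})+t_iv(y_i)}{1+t_i},\qquad\text{so}\qquad v(x_i)-\beta\le\frac{v(x_{i-1})-\beta}{1+t_i}.$$
If $v(p)<\beta$, then $v(x_i)<\beta$ for all $i$, which is false for $i=\ell$. Hence $\beta\le v(p)\le\max_Pv$. ∎

**Proof of Proposition 2.1.** We adapt the usual passage from an upper bound to a Lipschitz bound (cf. [M], [R]), using only points of $D$.

There is a constant $K$ such that every $g\in D$ can be written as
$$g=e^{Z_1}\cdots e^{Z_\ell},\qquad Z_i\in\Lambda'\setminus\{0\},\qquad\sum_i|Z_i|\le K\|g\|. \tag{2.5}$$
Indeed, if $g$ is not the identity, choose $j\in\mathbb Z$ with $2^{-j-1}<\|g\|\le2^{-j}$, and apply Lemma 2.2 with $O$ the unit ball of $V_1$. Then $\delta_{2^j}p$ belongs to the finite set $\Gamma\cap\overline B_{1+L}$. Each element of this set is a product of factors $e^X$, $X\in\Lambda$, with $\sum|X|$ at most a fixed constant $L'$. So (2.5) holds with $K=2(L+L')$.

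Let $q\in U$. By Lemma 2.3, there are $\rho>0$ and $b\in\mathbb R$ such that $B(q,2\rho)\subset U$ and $f:=b-v\ge1$ on $D\cap B(q,2\rho)$. Suppose that $x\in D$, that $Z\in\Lambda'\setminus\{0\}$, and that the segment from $x$ to $x'=xe^Z$ lies in $B(q,\rho)$. Let $t$ be the integer power of $2$ with $\rho/2<|Z|/t\le\rho$. Then $x'e^{Z/t}\in D\cap B(q,2\rho)$. Concavity of $f$ on the segment from $x$ to this point gives
$$f(x')\ge\frac{f(x)}{1+t}\ge \exp(-2|Z|/\rho)\,f(x).$$
Together with (2.5), this yields
$$|\log f(x)-\log f(x')|\le\frac{2K}{\rho}\,d(x,x')\qquad\text{for all }x,x'\in D\cap B\Big(q,\frac{\rho}{2K+1}\Big).$$
Therefore $v|_{U\cap D}$ has a unique continuous extension $\bar v$ to $U$.

The inequality $2\bar v(x)\le\bar v(xe^Y)+\bar v(xe^{-Y})$ holds when $x\in D$, $Y\in\Lambda'$, and the corresponding segment lies in $U$. By density it holds for all horizontal segments in $U$. Since $\bar v$ is continuous, it is h-convex.

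Finally, let $x\in U\cap\mathbf F_{\mathbb Q}$. By (2.1), $\delta_lx\in\Gamma$ for some positive integer $l$. Repeat the construction with $\Lambda/l$ in place of $\Lambda$. This replaces $D$ by the larger group $\delta_{1/l}D$, which contains $x$. The two continuous extensions agree on $U\cap D$, so they are equal. Hence $\bar v(x)=v(x)$. ∎

## §3. Continuity of h-convex functions

In this section we prove the following.

**Proposition 3.1.** *If $\mathbf G$ satisfies (1.2), then every h-convex function $u$ on an open set $\Omega\subset\mathbf G$ is continuous.*

Consider
$$\tilde{\mathfrak g}=\mathbb R\otimes_{\mathbb Q}\mathfrak g=\bigoplus_k\tilde V_k,\qquad \tilde V_k=\mathbb R\otimes_{\mathbb Q}V_k,\qquad [s\otimes X,s'\otimes Y]=ss'\otimes[X,Y].$$
This is a nilpotent real Lie algebra, with the scalars acting on the first factor. The Baker-Campbell-Hausdorff formula makes it a group $\tilde{\mathbf G}$. Define
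$$\mu:\tilde{\mathfrak g}\to\mathfrak g,\quad\mu(s\otimes X)=sX,\qquad\qquad\iota:\mathfrak g\to\tilde{\mathfrak g},\quad\iota(X)=1\otimes X.$$
The map $\mu$ is a homomorphism of real Lie algebras, $\iota$ is a homomorphism of Lie algebras over $\mathbb Q$, and $\mu\iota$ is the identity. Both maps are group homomorphisms, because the Baker-Campbell-Hausdorff coefficients are rational.

For a finite set $E\subset V_1$, let $\mathfrak g_E$ be the Lie algebra over $\mathbb Q$ generated by $E$. It is finite dimensional. So $\mathbb R\otimes_{\mathbb Q}\mathfrak g_E$ is the Lie algebra of a rational Carnot group $\mathbf F_E\subset\tilde{\mathbf G}$, whose rational points are $\iota(\mathfrak g_E)$. Every element of $\mathfrak g$ is a finite sum of iterated brackets of elements of $V_1$. Hence every finite subset of $\tilde{\mathbf G}$ lies in some $\mathbf F_E$. All limits below are taken inside one such group.

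Put $\tilde\Omega=\mu^{-1}(\Omega)$. The function $u\circ\mu$ is h-convex on the open subset $\tilde\Omega\cap\mathbf F_E$ of $\mathbf F_E$, so Proposition 2.1 applies to it. By density of the rational points, the resulting functions are compatible as $E$ increases. We obtain a function $\tilde u:\tilde\Omega\to\mathbb R$ such that
$$\tilde u\text{ is continuous and h-convex on each }\tilde\Omega\cap\mathbf F_E,\qquad\tilde u(\iota x)=u(x)\quad\text{for }x\in\Omega. \tag{3.1}$$

Our aim is to show that $\tilde u=u\circ\mu$. Define
$$\mathfrak h=\{\xi\in\ker\mu:\ \tilde u(xe^{s\xi})=\tilde u(x)\text{ for all }x\in\tilde\Omega,\ s\in\mathbb R\}.$$
This is a real Lie subalgebra. To see this, let $\xi,\eta\in\mathfrak h$ and $x\in\tilde\Omega$, and choose $\mathbf F_E$ containing $e^\xi$, $e^\eta$ and $x$. The elements of $\mathbf F_E\cap\ker\mu$ whose right translations preserve $\tilde u|_{\tilde\Omega\cap\mathbf F_E}$ form a closed subgroup. Its Lie algebra contains $\xi$ and $\eta$, hence their linear combinations and their bracket.

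The commutative ring $A=\mathbb R\otimes_{\mathbb Q}\mathbb R$ acts on $\tilde{\mathfrak g}$ by $(s\otimes a)(s'\otimes X)=ss'\otimes aX$. The action preserves the layers, and the bracket is $A$-bilinear. Let $I\subset A$ be the ideal generated by the elements
$$\theta_a=1\otimes a-a\otimes1,\qquad a\in\mathbb R.$$
Clearly $I\tilde{\mathfrak g}\subset\ker\mu$. The identity $s\otimes X-1\otimes sX=-\theta_s(1\otimes X)$ shows that $\xi-\iota\mu\xi\in I\tilde{\mathfrak g}$ for all $\xi$. Hence
$$\ker\mu=I\tilde{\mathfrak g}. \tag{3.2}$$

**Lemma 3.2.** *We have $I\tilde V_1\subset\mathfrak h$ and $I^r\tilde{\mathfrak g}\subset\mathfrak h$.*

**Proof.** The real vector space $I\tilde V_1$ is spanned by the elements $\xi=1\otimes aX-a\otimes X$, with $a\in\mathbb R$ and $X\in V_1$. Let $x\in\Omega$ and $s\in\mathbb Q$. For rational $q$ close to $a$, (3.1) gives
$$\tilde u\big(\iota x\cdot e^{s(1\otimes aX-q\otimes X)}\big)=u\big(xe^{s(a-q)X}\big).$$
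Let $q\to a$. The left side tends to $\tilde u(\iota x\cdot e^{s\xi})$. The right side tends to $u(x)$, since a convex function on an open interval is continuous.

Thus $\tilde u(ye^{s\xi})=\tilde u(y)$ for rational $s$ and for all rational points $y\in\tilde\Omega$ of any $\mathbf F_E$ containing $e^\xi$. By continuity the same holds for all $s\in\mathbb R$ and $y\in\tilde\Omega$. So $\xi\in\mathfrak h$.

The space $I^k\tilde V_k$ is spanned by brackets of $k$ elements of $I\tilde V_1$, so it lies in $\mathfrak h$. Since $I^r\tilde V_k\subset I^k\tilde V_k$ for $k\le r$, the second assertion follows. ∎

Recall that, in a nilpotent Lie algebra, the part of $\log(e^{-X}e^{X+\xi})$ that is linear in $\xi$ is
$$\Phi_X\xi=\sum_{i\ge0}\frac{(-1)^i}{(i+1)!}\operatorname{ad}_X^i\xi. \tag{3.3}$$
All other terms are brackets in which $\xi$ occurs at least twice.

**Lemma 3.3.** *Assume (1.2). If $j\ge1$ and $I^{j+1}\tilde{\mathfrak g}\subset\mathfrak h$, then $I^j\tilde{\mathfrak g}\subset\mathfrak h$.*

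**Proof.** Put $\mathfrak n=I^j\tilde{\mathfrak g}$. This is an ideal, and $[\mathfrak n,\mathfrak n]\subset I^{j+1}\tilde{\mathfrak g}$. The ideal $I^{j+1}\tilde{\mathfrak g}$ lies in $\mathfrak h$, so we may compute modulo it in the argument of $\tilde u$. For $X\in\tilde{\mathfrak g}$, $\xi\in\mathfrak n$ and $\eta\in\mathfrak n\cap\mathfrak h$ we obtain
$$\tilde u(xe^{X+\xi})=\tilde u(xe^Xe^{\Phi_X\xi}),\qquad\tilde u(xe^{\xi+\eta})=\tilde u(xe^\xi), \tag{3.4}$$
whenever the points involved lie in $\tilde\Omega$.

We use the following criterion. Let $\xi\in\mathfrak n$ and $X\in\tilde V_1$. Suppose that for every $x\in\tilde\Omega$ and $\sigma\in\mathbb R$ there is a polynomial $R:\mathbb R\to\mathfrak n$ with $R(0)=\sigma\xi$ such that
$$2\tilde u(x)\le\tilde u\big(xe^{sX}e^{R(s)}\big)+\tilde u\big(xe^{-sX}e^{R(-s)}\big)\qquad\text{for all small }s>0. \tag{3.5}$$
Then $\xi\in\mathfrak h$. Indeed, letting $s\to0$ gives $\tilde u(x)\le\tilde u(xe^{\sigma\xi})$. Replacing $(x,\sigma)$ by $(xe^{\sigma\xi},-\sigma)$ gives the opposite inequality.

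We prove $I^j\tilde V_k\subset\mathfrak h$ by induction on $k$. The case $k=1$ is contained in Lemma 3.2.

*The second layer.* Let $X\in\tilde V_1$ and $W\in I^j\tilde V_1$. Since $\mu W=0$, the horizontal segment
$$t\mapsto xe^{t(X+\tau W)},\qquad |t|\le s,$$
lies in $\tilde\Omega$ for all small $s$, whatever the value of $\tau\in\mathbb R$. Take $\tau=-2\sigma/s^2$. At $t=\pm s$ we have
$$\Phi_{tX}(t\tau W)=t\tau W+R(t),\qquad R(t)=-2\sigma\sum_{i\ge1}\frac{(-1)^it^{i-1}}{(i+1)!}\operatorname{ad}_X^iW.$$
The term $t\tau W$ belongs to $\mathfrak n\cap\mathfrak h$. Convexity on the segment and (3.4) therefore give (3.5), with $R(0)=\sigma[X,W]$. So $[X,W]\in\mathfrak h$. These brackets span $I^j\tilde V_2$.

*The higher layers.* Suppose that $I^j\tilde V_k$ and $I^j\tilde V_{k+1}$ lie in $\mathfrak h$. Let $X\in\tilde V_1$ and $W\in I^j\tilde V_k$. Consider the horizontal segment
$$t\mapsto xe^{\tau W}e^{tX}=xe^{tX}\exp\big(\tau\,e^{-t\operatorname{ad}_X}W\big),\qquad|t|\le s.$$
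Again it lies in $\tilde\Omega$ for small $s$, whatever the value of $\tau$. The value of $\tilde u$ at its midpoint is $\tilde u(x)$. Take $\tau=2\sigma/s^2$. At $t=\pm s$ we have
$$\tau e^{-t\operatorname{ad}_X}W=\tau\big(W-t[X,W]\big)+R(t),\qquad R(t)=2\sigma\sum_{i\ge2}\frac{(-1)^it^{i-2}}{i!}\operatorname{ad}_X^iW.$$
The first term on the right belongs to $\mathfrak n\cap\mathfrak h$. So (3.5) holds with $R(0)=\sigma[X,[X,W]]$, and $[X,[X,W]]\in\mathfrak h$.

By (1.2), every element of $V_{k+2}$ is a finite sum of brackets $[Y,[Y,W']]$ with $Y\in V_1$ and $W'\in V_k$, since real coefficients can be absorbed into $W'$. Hence $I^j\tilde V_{k+2}$ is spanned by the elements
$$a\,\iota[Y,[Y,W']]=[\iota Y,[\iota Y,a\,\iota W']],\qquad a\in I^j.$$
We have just shown that these lie in $\mathfrak h$. ∎

**Proof of Proposition 3.1.** Lemma 3.2, downward induction using Lemma 3.3, and (3.2) give $\mathfrak h=\ker\mu$. For $x\in\tilde\Omega$, the element $(\iota\mu x)^{-1}x$ lies in $\ker\mu$. Hence
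$$\tilde u(x)=\tilde u(\iota\mu x)=u(\mu x).$$
Let $E$ be a basis of $V_1$. Then $\mu$ maps the Lie algebra of $\mathbf F_E$ onto $\mathfrak g$, so it has a real linear right inverse $\kappa$ with values in that Lie algebra. By (3.1), $u=\tilde u\circ\kappa$ is continuous. ∎

## §4. The construction of non-measurable h-affine functions

**Proposition 4.1.** *If (1.2) fails, there is a non-measurable h-affine function on $\mathbf G$ that is unbounded from above and from below on every nonempty open set.*

**Proof.** Suppose that (1.2) fails for the index $k\ge1$. Choose a nonzero linear functional $\lambda$ on $V_{k+2}$ that annihilates the right side of (1.2), and extend it by zero on the other layers. Then
$$\lambda(V_1\oplus V_2)=0,\qquad\lambda(\operatorname{ad}_X^2\mathfrak g)=0\quad\text{for all }X\in V_1. \tag{4.1}$$

Fix a basis of $\mathfrak g$ adapted to the layers, and let $\mathbb K\subset\mathbb R$ be the field generated by its structure constants. Since $\mathbb K$ is countable, $\mathbb R$ has a nonempty transcendence basis over $\mathbb K$. Let $\alpha$ be one of its elements. In characteristic zero, derivations extend to algebraic extensions [L, Chapter VIII, §5]. So the partial derivative with respect to $\alpha$ extends to a map $\partial:\mathbb R\to\mathbb R$ with
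$$\partial(s+t)=\partial s+\partial t,\qquad\partial(st)=s\,\partial t+t\,\partial s,\qquad\partial|_{\mathbb K}=0,\qquad\partial\alpha=1.$$
Let $\partial$ act on $\mathfrak g$ coordinatewise. It preserves the layers and satisfies
$$\partial(t\xi)=(\partial t)\xi+t\,\partial\xi,\qquad\partial[\xi,\eta]=[\partial\xi,\eta]+[\xi,\partial\eta].$$

With $\Phi$ as in (3.3), define
$$\omega(e^\xi)=\Phi_\xi(\partial\xi),\qquad u=\lambda\circ\omega.$$
Consider the nilpotent Lie algebra $\mathfrak g\oplus\varepsilon\mathfrak g$, where $\varepsilon^2=0$. The map $\xi\mapsto\xi+\varepsilon\,\partial\xi$ is a homomorphism of Lie algebras over $\mathbb Q$, hence a homomorphism of groups. By (3.3), it sends $x\in\mathbf G$ to $xe^{\varepsilon\omega(x)}$. It follows that
$$\omega(xy)=\operatorname{Ad}_{y^{-1}}\omega(x)+\omega(y). \tag{4.2}$$

Let $X\in V_1$. Since $\partial(tX)\in V_1$, the first two terms of the series for $\omega(e^{tX})$ lie in $V_1\oplus V_2$. The remaining terms lie in $\operatorname{ad}_X^2\mathfrak g$. So $u(e^{tX})=0$ by (4.1). Now (4.1) and (4.2) give
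$$u(xe^{tX})=\lambda\big(e^{-t\operatorname{ad}_X}\omega(x)\big)=u(x)-t\,\lambda([X,\omega(x)]).$$
Thus $u$ is h-affine.

Let $Z\in V_{k+2}$ be a basis vector with $\lambda(Z)\ne0$. Then $\omega(e^{tZ})=(\partial t)Z$, and $\lambda([Z,\mathfrak g])=0$ by the grading. By (4.2),
$$u(xe^{tZ})=u(x)+\lambda(Z)\,\partial t\qquad\text{for all }x\in\mathbf G,\ t\in\mathbb R. \tag{4.3}$$
For rational $q,q'$ we have $\partial(q\alpha+q')=q$. So $\partial$ is unbounded in both directions on every interval, and $u$ is unbounded in both directions on every nonempty open set.

If $u$ were measurable, then (4.3) and Fubini's theorem would show that $\partial$ is measurable. This is impossible, because a measurable additive function on $\mathbb R$ is linear. ∎

## §5. Proof of Theorem A, Theorem B and Corollary C

We begin with the known equivalence for semicontinuous functions ([W], [M], [JLMS], [BD]).

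**Lemma 5.1.** *On any Carnot group, a function is v-convex if and only if it is upper semicontinuous and h-convex.*

**Proof.** Suppose that $u$ is h-convex and that $\phi$ touches $u$ from above at $x$. Then $\phi(xe^{tX})+\phi(xe^{-tX})\ge2\phi(x)$ for small $t$, so $X^2\phi(x)\ge0$.

Conversely, suppose that $u$ is v-convex but not h-convex. Then there are a horizontal segment $\{xe^{tX}:0\le t\le1\}\subset\Omega$ and a quadratic polynomial $\psi$ with $\psi''<0$ such that $u(xe^{tX})-\psi(t)$ attains its maximum over $[0,1]$ only at interior points.

Use the coordinates $(y,t)\mapsto xe^ye^{tX}$, where $y$ ranges over a linear complement of $X$ containing $V_2\oplus\cdots\oplus V_r$. In these coordinates $X=\partial/\partial t$. Maximize $u-\psi(t)-l|y|^2$ over a compact cylinder $\{|y|\le\rho\}\times[0,1]\subset\Omega$. By upper semicontinuity, as $l\to\infty$ the maximum points accumulate only at maximum points of $u-\psi$ on the segment. So they are interior points of the cylinder for large $l$. At such a point, v-convexity gives $\psi''\ge0$, a contradiction. ∎

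**Proof of Theorem A.** Proposition 3.1 and Lemma 5.1 show that (a) implies (b). Under (b), h-convex functions are upper semicontinuous, hence locally bounded from above. Magnani [M] proved that h-convex functions that are locally bounded from above are locally Lipschitz, so (c) follows. Clearly (c) implies (d). Proposition 4.1 shows that (d) implies (a), and it also gives the last assertion. ∎

**Proof of Theorem B.** Let $L_n$ be the part of degree $n$ of the free real Lie algebra on $m$ generators, and put
$$S_n=\operatorname{span}\{[X,[X,W]]:X\in L_1,\ W\in L_{n-2}\}.$$
The free Carnot group of step $r$ satisfies (1.2) exactly when $S_n=L_n$ for $3\le n\le r$. Condition (1.2) passes to graded quotients. So it suffices to show that $S_n=L_n$ for $3\le n\le r_m$, and that $S_n\neq L_n$ for $n=r_m+1$.

The space $S_n$ is a linear image of $\operatorname{Sym}^2L_1\otimes L_{n-2}$. Witt's dimension formula [Re] gives the following.

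- For $m=2$: $\dim S_8\le3\cdot9<30=\dim L_8$.
- For $m=3$: $\dim S_6\le6\cdot18<116=\dim L_6$.
- For $m\ge4$:
$$\dim L_5-\dim S_5\ge\frac{m^5-m}{5}-\frac{m(m+1)}2\cdot\frac{m^3-m}{3}=\frac{(m^3-m)(m-2)(m-3)}{30}>0.$$

For the positive part, write $\equiv$ for congruence modulo $S_n$. Polarization and the Jacobi identity give
$$[a,[b,w]]\equiv-[b,[a,w]]\equiv\tfrac12[[a,b],w]\qquad\text{for }a,b\in L_1,\ w\in L_{n-2}. \tag{5.1}$$
Thus $L_n=S_n+[L_2,L_{n-2}]$.

*The case $n=3$.* The class of $[a,[b,c]]$ is alternating in $a,b,c$, so it vanishes by the Jacobi identity.

*The case $n=4$.* The class $R(a,b,c,d)$ of $[a,[b,[c,d]]]$ is antisymmetric in $(a,b)$ and in $(c,d)$, and its cyclic sum over $(b,c,d)$ vanishes. These are the symmetries of a curvature tensor, and they imply $R(a,b,c,d)=R(c,d,a,b)$. By (5.1), $R(a,b,c,d)$ is also the class of $\frac12[[a,b],[c,d]]$, which changes sign when the pairs are exchanged. Hence $R=0$.

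These two cases and (5.1) also prove the last assertion of Remark 1.3.

*The case $n=5$, $m\le3$.* Let $g(ab;c;de)$ be the class of $[[a,b],[c,[d,e]]]$, and put
$$h(abc;de)=g(ab;c;de)+g(bc;a;de)+g(ca;b;de).$$
Then $h$ is alternating in $(a,b,c)$ and in $(d,e)$. We compute the class of $[c,[[a,b],[d,e]]]$ in two ways. Since $\operatorname{ad}_c$ is a derivation, it equals $g(ab;c;de)-g(de;c;ab)$. Expanding $\operatorname{ad}_{[a,b]}$ and using (5.1), it equals $\frac12g(ca;b;de)+\frac12g(bc;a;de)$. Hence
$$3g(ab;c;de)-2g(de;c;ab)=h(abc;de).$$
Combining this with the same identity for the exchanged pairs gives
$$5g(ab;c;de)=3h(abc;de)+2h(dec;ab). \tag{5.2}$$
The Jacobi identity gives $g(de;c;de)+g(de;d;ec)+g(de;e;cd)=0$. By (5.2), this reads $9h(cde;de)=0$.

If $m=2$, then $h=0$ trivially. If $m=3$ and $d,e$ are independent, complete them to a basis $c,d,e$. Then every value $h(a'b'c';de)$ is a multiple of $h(cde;de)=0$. So $h=0$ in both cases. By (5.2), $g=0$, and therefore $[L_2,L_3]\subset S_5$.

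*The cases $n=6,7$, $m=2$.* Let $X,Y$ be the generators and $Z=[X,Y]$. We abbreviate $[X,v]$ to $Xv$ and $[Y,v]$ to $Yv$. Then $XYv-YXv=[Z,v]$, and for $v\in L_{n-2}$ we have $XXv\equiv0$ and $XYv\equiv\frac12[Z,v]$. Put
$$a=XZ,\quad b=YZ,\quad p=Xa,\quad q=Xb=Ya,\quad w=[Z,a].$$
Then
$$Xq=Yp+w,\qquad Xw=[Z,p].$$

We must show that $N_n=\{v\in L_{n-2}:[Z,v]\equiv0\}$ is all of $L_{n-2}$. This subspace is invariant under the derivation $f$ defined by $f(X)=Y$, $f(Y)=0$, because $f(Z)=0$ and $S_n$ is invariant under $GL_2(\mathbb R)$. As a representation of $\mathfrak{sl}_2$, the three dimensional space $L_4$ is irreducible with highest weight vector $p$. The six dimensional space $L_5$ is the sum of the irreducible representations of dimensions four and two with highest weight vectors $Xp$ and $w$. So it suffices to prove $p\in N_6$ and $Xp,w\in N_7$.

For $n=6$,
$$0\equiv XXq=XYp+[Z,p]\equiv\tfrac32[Z,p],$$
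so $p\in N_6$.

For $n=7$,
$$0\equiv XX(Yp)=XY(Xp)+XXw\equiv\tfrac12[Z,Xp],$$
so $Xp\in N_7$. Hence $f(Xp)=3Xq-w\in N_7$. With $T=[Z,w]$, this says $[Z,Xq]\equiv T/3$. Next,
$$\tfrac12T\equiv XYw=[b,p]+[Z,Xq],\qquad0\equiv XX[Z,b]=-[b,p]+2[a,q]+[Z,Xq].$$
These give $[b,p]\equiv T/6$ and $[a,q]\equiv-T/12$. Finally,
$$0\equiv XX(Yq)=XY(Xq)+[a,q]+[Z,Xq]\equiv\Big(\frac16-\frac1{12}+\frac13\Big)T=\frac5{12}T.$$
So $w\in N_7$, and the proof is complete. ∎

**Proof of Corollary C.** Each of (e) and (f) implies statement (d) of Theorem A, and hence (1.2).

Conversely, assume (1.2). An h-convex function $u$ on $\Omega$ is continuous by Theorem A. Let $\phi_i\ge0$ be a smooth approximate identity with shrinking supports. For large $i$, the functions
$$x\mapsto\int_{\mathbf G} u(p^{-1}x)\,\phi_i(p)\,dp$$
are smooth on $\Omega'$. They are h-convex there, because left translations preserve h-convexity, and they converge to $u$ uniformly on $\Omega'$. This proves (e).

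An h-affine function $u$ on $\mathbf G$ is continuous, so $X^2u=0$ in the sense of distributions for all $X\in V_1$. Antonelli-Le Donne [AL] proved that, on a connected nilpotent Lie group, a distribution annihilated by a power of each element of a Lie generating set is a polynomial in exponential coordinates. This proves (f). ∎
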